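\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\uH}{\underline{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}

\title[Stratified structures on category $\cO$]
{Classification of stratified structures\\ on category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stratified structures on the principal block of BGG
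category $\cO$ and on its analogue for an arbitrary Coxeter system, in
any characteristic. They correspond exactly to the generalized hybrid
bases in which the Kazhdan-Lusztig basis expands positively. We
characterize them in terms of the Bruhat order and describe their strata
explicitly. As an application, we decide when parabolic double cosets
give a stratified structure.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Background}\label{s1.1}

Let $(W,S)$ be a Coxeter system and $W_J$ a standard parabolic subgroup.
The Hecke algebra of $W$ has the standard basis $\{H_w\}$ and the
Kazhdan-Lusztig basis $\{\uH_w\}$ of \cite{KL}. Between them lies the
{\em hybrid basis} $\{H_a\uH_u\}$, where $u\in W_J$ and $a$ is shortest
in $aW_J$. Grojnowski and Haiman \cite{GH} proved, for Weyl groups of
symmetrizable Kac-Moody algebras, that every $\uH_w$ expands positively
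in this basis. Transitions between different hybrid bases were studied in
\cite{BMS}, and the version for $p$-canonical bases is due to Jensen and
Patimo \cite{JP}. Xie and Zhou \cite{XZ} recently extended the positivity
to all Coxeter groups by constructing parabolic filtrations of Soergel
bimodules. The inverse transition matrix is treated in \cite{GXZ}.

For a finite Weyl group, Mazorchuk and Srivastava \cite{MS} explained this
positivity inside the principal block $\cO_0$ of category $\cO$. Their two
main theorems say that the pre-orders on $W$ given by the left and by the
right cosets of $W_J$ make $\cO_0$ a stratified category in the sense of
\cite{CPS}. The classes of the standard modules form the corresponding
hybrid basis.

\subsection{Motivation}\label{s1.2}

All these results start from a partition of $W$ into one-sided cosets.
One may ask whether the two sides can be used together, for instance
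through double cosets, and whether $J$ may vary from one stratum to
another. Both questions are instances of the following problem: find
{\em all} pre-orders on $W$ which make $\cO_0$ stratified. For partial
orders, the answer is that the usual highest weight structure is the only
one, see \cite{Co,MPW}. Here we solve the problem for pre-orders.

\subsection{Results}\label{s1.3}

We work with the category $\cO$ attached to the Hecke category of any
Coxeter system, over a field of any characteristic. The block $\cO_0$ is
a special case. Call a pre-order $\preceq$ on $W$ {\em compatible} if
$x\le y$ in the Bruhat order implies $y\preceq x$. Write $\sim$ for the
equivalence relation of $\preceq$. Let $\uH_x^\preceq$ be obtained from
$\uH_x$ by keeping only the terms $H_z$ with $z\sim x$.

Our main result, Theorem~\ref{thm-main}, states that the following
properties of a pre-order $\preceq$ are equivalent.
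\begin{itemize}
\item It defines a stratified structure on $\cO$.
\item It is compatible, and every $\uH_y$ expands positively in the basis
$\{\uH_x^\preceq\}$.
\item It is compatible, and $\{z\in[x,y]:z\sim x\}$ has a greatest element
whenever $x\le y$.
\item It is compatible, and for every $x\in W$ there are $J\subset S$ and a
factorization $x=ab$ with $\ell(x)=\ell(a)+\ell(b)$ such that
\[
\{z\ge x: z\sim x\}=\{z\ge x: z\in aW_Jb\}.
\]
\end{itemize}
In particular, the answer does not depend on the field. The structures of
\cite{MS}, and the positivity theorem of \cite{XZ}, are the cases in which
$J$ is fixed and either $a=e$ for all $x$ or $b=e$ for all $x$. We also
obtain the following.
\begin{itemize}
\item The common refinement of two stratified structures is stratified,
see Corollary~\ref{cor-refine}. Thus a left and a right parabolic
structure can always be combined.
\item Hybrid positivity holds for the two-sided products $H_a\uH_uH_b$,
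see Corollary~\ref{cor-triple}.
\item Let $W$ be irreducible and let $I,J$ be non-empty proper subsets of
$S$. Then the double cosets $W_IwW_J$ give a stratified structure exactly
when $W$ has type $A$ and $I,J$ are segments starting at the same end of
the diagram, see Theorem~\ref{thm-double}.
\end{itemize}
Singular and parabolic blocks are not considered in this paper.

\subsection{Methods}\label{s1.4}

The third condition comes from the second by looking only at the top
coefficients of Kazhdan-Lusztig polynomials. It is known to hold for
parabolic cosets, see \cite{OR,Ma}. The main combinatorial step is a
converse: this condition forces the shape described in the fourth one.
That shape was suggested by the faces of Bruhat interval polytopes
\cite{TW}, although polytopes play no role in the proofs.

To construct the filtrations, we use Rouquier complexes and the formalism
of Achar, Riche and Vay \cite{ARV} to move a stratum into a one-sided
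coset. The case of a coset is a homotopy version of the theorems of
\cite{GH,XZ}, and our induction for it follows the same scheme as
\cite{XZ}. The reduction to this case is an algebraic substitute for
hyperbolic localization \cite{Br,Wi} and is related to Gobet's twisted
filtrations \cite{Go}.

\subsection{Structure}\label{s1.5}

Section~\ref{s2} fixes the setting. Section~\ref{s3} contains the
combinatorics of the Bruhat order. In Section~\ref{s4} we study one stratum
at a time, and in Section~\ref{s5} we deduce the classification and its
consequences. Double cosets are the subject of Section~\ref{s6}.

\section{The Hecke category and category $\cO$}\label{s2}

\subsection{Setup}\label{s2.1}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, length function
$\ell$ and Bruhat order $\le$. The group $W$ may be infinite. A product in
$W$ is {\em reduced} if its length is the sum of the lengths of the
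factors. For $J\subset S$, we write $W_J$ for the subgroup generated by
$J$, and $W^J$ and ${}^JW$ for the sets of shortest representatives in
$W/W_J$ and $W_J\backslash W$. A set $X\subset W$ is {\em convex} if it
contains $[x,y]$ for all $x,y\in X$. The equivalence classes of a
compatible pre-order are convex.

For $s\in S$, put $z*s=\max\{z,zs\}$ and $z\circ s=\min\{z,zs\}$. We use
the following facts and their mirror images. For (B1)--(B4), see
\cite[Chapter~2]{BB}.
\begin{enumerate}[(B1)]
\item The maps $z\mapsto z*s$ and $z\mapsto z\circ s$ preserve the order.
Hence $x\circ s\le y$ if and only if $x\le y*s$. If $z=s_1\cdots s_n$,
then $x*s_1*\dots*s_n$ lies above both $x$ and $z$.
\item The projection $W\to W^J$ preserves the order, so cosets are convex.
Comparable elements of $W^J$ are joined by a chain in $W^J$ in which each
step raises the length by one.
\item If $a\in W^J$ and $s\in S$, then either $sa\in W^J$ or $sa=at$ with
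$t\in J$.
\item An interval of length at least two has at least two atoms.
\item A non-empty intersection of an interval with a coset $aW_J$ has a
least element, see \cite{Ma}.
\end{enumerate}

The Hecke algebra $\mathbf{H}$ is defined over $\mathbb{Z}[v,v^{-1}]$, with
$H_s^2=(v^{-1}-v)H_s+1$. For $h=\sum_z c_zH_z$ and $X\subset W$, put
$h|_X=\sum_{z\in X}c_zH_z$.

\subsection{The Hecke category}\label{s2.2}

Fix a realization of $(W,S)$ over a field $\Bbbk$, with graded polynomial
ring $R$, and let $\sS$ be its Karoubian Hecke category. For any $W$, one
may take Soergel bimodules for the real reflection faithful representation
of \cite{So3}. One may also take the diagrammatic category of \cite{EW2}
or Abe's category \cite{Ab}, under the standing assumptions of \cite{ARV}
and \cite[Section~2]{Sa}, respectively. We write the monoidal product as
juxtaposition, the unit as $\one$, and the grading shift as $(1)$. Put
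$\sK=K^b(\sS)$ and $\Hom^\bullet(M,N)=\bigoplus_n\Hom(M,N(n))$.

Only the following properties will be used. For (H1), see
\cite{So3,EW2,Ab}. For (H2) and (H3), see \cite{Ro,LW} and
\cite[Section~6]{ARV}.

\begin{enumerate}[(H1)]
\item The category $\sS$ is Krull-Schmidt, with indecomposable objects
$B_w(n)$, where $w\in W$ and $n\in\mathbb{Z}$. If $w=s_1\cdots s_k$ is
reduced, then $B_{s_1}\cdots B_{s_k}$ is the sum of $B_w$ and shifts of
objects $B_z$ with $z<w$. The spaces $\Hom^\bullet$ in $\sS$ are graded
free left $R$-modules of finite rank. There is an $R$-linear contravariant
involution sending $B_w(n)$ to $B_w(-n)$. The split Grothendieck ring is
$\mathbf{H}$, via $[B_s]=H_s+v$ and $[\one(-1)]=v$, and each $[B_w]$ is
bar invariant.
\item The complexes $E_s=(\one(-1)\to B_s)$ and $F_s=(B_s\to\one(1))$, with
$B_s$ in degree zero, are mutually inverse in $\sK$, and
$B_sE_s\cong B_s(1)\cong E_sB_s$. Their products $E_w$ and $F_w$ along a
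reduced expression of $w$ depend only on $w$, up to isomorphism.
\item The space $\Hom^\bullet(F_x,E_y[i])$ is $R$ if $x=y$ and $i=0$, and
is zero otherwise.
\end{enumerate}

We have $[E_w]=H_w$, and we set
\[
\uH_y:=[B_y]=\sum_{x\le y}h_{x,y}H_x,\qquad h_{y,y}=1.
\]
For real Soergel bimodules, this is the Kazhdan-Lusztig basis by
\cite{EW1}. In characteristic $p$, it is the $p$-canonical basis.

By definition, there are distinguished triangles
\begin{equation}\label{eq-tri}
\one(-1)\to B_s\to E_s\to,\qquad F_s\to B_s\to\one(1)\to.
\end{equation}
For $z<sz$, we therefore have a triangle and an isomorphism
\begin{equation}\label{eq-wall}
E_z(-1)\to B_sE_z\to E_{sz}\to,\qquad B_sE_{sz}\cong B_sE_z(1).
\end{equation}
Similar formulas hold for right multiplication and for the objects $F_z$.

\subsection{Truncation functors}\label{s2.3}

For $X\subset W$, let $\sK_X$ be the triangulated subcategory of $\sK$
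generated by all $E_x(n)$ with $x\in X$. By \eqref{eq-wall}, (H1) and
induction on $\ell(w)$, there is a morphism $B_w\to E_w$ with cone in
$\sK_{\{z<w\}}$. So $\sK_{\{z\le w\}}$ is generated by the shifts of the
$B_z$ with $z\le w$. By the same argument, it is generated by the shifts of
the $F_z$ with $z\le w$. Now (H3) gives
\begin{equation}\label{eq-orth}
\Hom^\bullet(E_x,E_y[i])=0\quad\text{for all $i$, unless $y\le x$.}
\end{equation}

Let $D$ be a lower set for the Bruhat order. By \eqref{eq-orth}, the
categories $\sK_D$ and $\sK_{W\setminus D}$ form a semi-orthogonal
decomposition of $\sK$. Thus we have triangles $M_D\to M\to M^D\to$, given
by triangulated functors, with $M_D\in\sK_D$ and $M^D\in\sK_{W\setminus D}$.

If $X$ is convex and $D$ is the lower set generated by $X$, then
$D'=D\setminus X$ is a lower set too. Define
\[
\Gamma_XM:=(M_D)^{D'}.
\]
The triangulated functor $\Gamma_X:\sK\to\sK_X$ is isomorphic to the
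identity on $\sK_X$ and vanishes on $\sK_{W\setminus X}$. In particular,
$[\Gamma_XM]=[M]|_X$.

\begin{lemma}\label{lem-trunc}
\hfill
\begin{enumerate}[$($a$)$]
\item\label{trunc.a} Let $X$ be convex and $M\in\sK_Z$. If a triangulated or
cohomological functor $\Phi$ vanishes on $\sK_{Z\setminus X}$, then
$\Phi(M)\cong\Phi(\Gamma_XM)$. In particular,
$\Gamma_X\Gamma_YM\cong\Gamma_{X\cap Y}M$ for convex $X$ and $Y$.
\item\label{trunc.b} If $\preceq$ is compatible, then every $M\in\sK$ is a
finite iterated extension of the objects $\Gamma_XM$, where $X$ runs over
the classes of $\preceq$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cones of $M_D\to M$ and $M_D\to\Gamma_XM$ belong to
$\sK_{Z\setminus X}$, which gives~\eqref{trunc.a}.

For \eqref{trunc.b}, choose a finite $Z$ with $M\in\sK_Z$, and a
$\preceq$-maximal $x\in Z$, with class $X$. Then $D=\{z:z\succeq x\}$ is a
lower set and $D\cap Z\subset X$. Hence $M_D\cong\Gamma_XM$, while $M^D$
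lies in $\sK_{Z\setminus X}$ and has the same truncations as $M$ to all
other classes. Now use induction on $|Z|$.
\end{proof}

\subsection{Category $\cO$}\label{s2.4}

Consider the graded algebra
\[
A:=\bigoplus_{x,y\in W}\Bbbk\otimes_R\Hom^\bullet(B_x,B_y)
\]
with the idempotents $e_w$ given by the identities of the $B_w$. Let $\cO$
be the category of right $A$-modules $M=\bigoplus_wMe_w$ with all $Me_w$
finite dimensional, and let ${}^{\mathbb{Z}}\cO$ be its graded version,
compare \cite{Fi}. If $W$ is a finite Weyl group acting on the complex
Cartan subalgebra, then $\cO$ is equivalent to $\cO_0$ by \cite{So1,So2}.

The projective module $P_w=e_wA$ has a finite dimensional local
endomorphism algebra and simple top $L_w$. The involution in (H1) gives an
exact duality $\star$ on $\cO$ with $\dim M^\star e_w=\dim Me_w$ and
$L_w^\star\cong L_w$. The functor
$\bigoplus_w\Bbbk\otimes_R\Hom^\bullet(B_w,-)$ extends to a triangulated
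functor
\[
\Psi:\sK\to\mathcal{D}^b({}^{\mathbb{Z}}\cO),\qquad \Psi(B_w)=P_w.
\]

By the analogue of \eqref{eq-wall} for the $F_z$, every $B\in\sS$ is a
summand of an iterated extension of objects $F_z(n)$. So (H3) gives
\begin{equation}\label{eq-BE}
\Hom^\bullet(B,E_x[i])=0\quad\text{for $i\ne0$,}
\end{equation}
and this space is free over $R$ for $i=0$. The complex of free $R$-modules
which computes it therefore splits. Thus $\Delta_x:=\Psi(E_x)$ is a module,
the {\em Verma module}. Since $[F_z]$ and $H_z$ agree at $v=1$, taking
Euler characteristics in (H3) gives
\begin{equation}\label{eq-dim}
\dim\Delta_xe_y=h_{x,y}(1).
\end{equation}

\section{Cones in the Bruhat order}\label{s3}

\subsection{Cones}\label{s3.1}

A {\em Bruhat cone} is a subset of $W$ of the form
\[
C(a,J,b):=\{z\in aW_Jb:z\ge ab\},
\]
where $J\subset S$ and the product $ab$ is reduced. By moving the
$W_J$-part of $b$ into $a$, we may always assume that $b\in{}^JW$.

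\begin{lemma}\label{lem-cone}
Let $C=C(a,J,b)$ with $b\in{}^JW$. Then $C$ is convex. If $b=b's$ with
$s\in S$ and $b'<b$, and if $C'=C(a,J,b')$, then $C=C's$ and $zs>z$ for all
$z\in C'$.
\end{lemma}

\begin{proof}
We use induction on $\ell(b)$. For $b=e$, convexity follows from (B2).
Otherwise $b'\in{}^JW$, and $C'$ is convex by induction. Put $x=ab$ and
$x'=ab'$. Since $W_Jb\ne W_Jb'$, we have $C'\cap C's=\varnothing$.

If $z\in C'$, then $x'\le z\circ s\le z$, so $z\circ s\in C'$. This forces
$zs>z$, and then $zs\ge x$, so $zs\in C$. Conversely, if $z\in C$, then
$zs\ge z\circ s\ge x'$, so $zs\in C'$. Thus $C=C's$.

Finally, let $x\le z\le us$ with $u\in C'$. Then $x'\le z\circ s\le u$, so
$z\circ s\in C'$. If $z=z\circ s$, then $x'\le x\le z$ gives
$x\in C'\cap C's$, which is impossible. So $z\in C's=C$.
\end{proof}

\subsection{Admissible sets}\label{s3.2}

Call $X\subset W$ {\em admissible} if it is convex and $X\cap[x,y]$ has a
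greatest element for all $x\in X$ and all $y\in W$ with $y\ge x$. If $X$
has a least element $x$, it suffices to check this for that $x$. In this
case we write
\[
\pi(y):=\max\big(X\cap[x,y]\big)\qquad\text{for } y\ge x.
\]
The map $\pi$ preserves the order. If $y$ covers two different elements of
$X$, then $\pi(y)=y$, that is, $y\in X$.

\begin{lemma}\label{lem-adm}
Let $X$ be admissible with least element $x$, and let $s\in S$.
\begin{enumerate}[$($a$)$]
\item\label{adm.a} If $zs<z$ for all $z\in X$, then $Xs$ is admissible with
least element $xs$.
\item\label{adm.b} If $X\cap Xs\ne\varnothing$, then $z*s\in X$ for all
$z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{adm.a} By (B1), right multiplication by $s$ is an isomorphism of
posets $X\to Xs$, and $Xs\cap[xs,y]=(X\cap[x,y*s])s$. It remains to check
convexity. Let $xs\le y\le zs$ with $z\in X$. Then $x\le y*s\le z$, so
$y*s\in X$. If $y=y*s$, then $x\le zs\le z$ gives $zs\in X$, contrary to the
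assumption. Hence $y\in Xs$.

\eqref{adm.b} Let $u<us$ both belong to $X$. Choose $y$ above $z$ and $us$
with $ys<y$, and put $m=\pi(y)$. It suffices to show that $ms<m$, for then
$z\le z*s\le m$.

Suppose $ms>m$. By (B2), there is a saturated chain $u=u_0<\dots<u_n=m$
with $u_is>u_i$ for all $i$. It lies in $X$. The element $u_{i+1}s$ covers
the two different elements $u_{i+1}$ and $u_is$. By induction, all $u_is$
belong to $X$. So $ms\in X$ and $m<ms\le y$, a contradiction.
\end{proof}

\subsection{The shape of an admissible set}\label{s3.3}

\begin{proposition}\label{prop-shape}
Every admissible set $X$ with a least element $x$ is a Bruhat cone.
\end{proposition}

\begin{proof}
We use induction on $\ell(x)$. Suppose first that some $s\in S$ satisfies
$zs<z$ for all $z\in X$. By Lemma~\ref{lem-adm}\eqref{adm.a} and induction,
$Xs=C(a,J,b')$ with $b'\in{}^JW$. The product $x=ab's$ is reduced. If
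$b's\notin{}^JW$, then $b's\in W_Jb'$ by (B3), and so $x\in C(a,J,b')=Xs$,
which is impossible. Hence $b's\in{}^JW$, and $X=C(a,J,b's)$ by
Lemma~\ref{lem-cone}.

In the remaining case, which includes $x=e$, choose for each $s\in S$ an
element $u_s\in X$ with $u_ss>u_s$. Applying $\pi$ to a common upper bound
of the $u_s$, we obtain $m\in X$ which lies above all of them. Put
$J=\{s\in S:X\cap Xs\ne\varnothing\}$. For $y\ge x$ and $s\in S$, we claim
that
\begin{equation}\label{eq-key}
\pi(y*s)\ge m\quad\Longrightarrow\quad\pi(y)W_J=\pi(y*s)W_J.
\end{equation}
Indeed, let $p=\pi(y*s)$. By (B1), we have $u_s\le p\circ s\le p$ and
$p\circ s\le y$. Thus $p\circ s\in X$ and $p\circ s\le\pi(y)\le p$. So
either $\pi(y)=p$, or $\pi(y)=ps$ and $s\in J$.

Let $z=s_1\cdots s_n\in X$. Applying \eqref{eq-key} along the sequence
$m*s_1*\dots*s_i$, we see that $\pi(m*s_1*\dots*s_n)\in mW_J$. Therefore
\begin{equation}\label{eq-top}
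\text{every element of $X$ lies below an element of $mW_J$.}
\end{equation}

Next we show that $x\in mW_J$. Suppose not, and let $c$ be maximal in
$[x,m]\setminus mW_J$. Then $c\in X$. By (B5), the set
$[c,m]\setminus\{c\}=[c,m]\cap mW_J$ has a least element, so $m$ covers $c$
by (B4). For every $y\ge m$, the least element of $[c,y]\cap mW_J$ must
then be $m$. Consequently,
\begin{equation}\label{eq-lift}
z\in mW_J\ \text{ and }\ z\ge c\quad\Longrightarrow\quad z\ge m.
\end{equation}
Write $m=t_1\cdots t_k$ with $t_i\in S$, and put $y_i=c*t_1*\dots*t_i$.
Then $\pi(y_k)\ge m$, so $\pi(y_k)\in mW_J$ by \eqref{eq-top} and (B2). If
$i>0$ and $\pi(y_i)\in mW_J$, then $\pi(y_i)\ge m$ by \eqref{eq-lift}, and
so $\pi(y_{i-1})\in mW_J$ by \eqref{eq-key}. We arrive at
$c=\pi(y_0)\in mW_J$, a contradiction.

Thus $x\in mW_J$. By \eqref{eq-top} and (B2), we get $X\subset C(x,J,e)$.
Conversely, let $z=xs_1\cdots s_n\ge x$ with all $s_i\in J$. Then
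$z\le x*s_1*\dots*s_n$, and the latter element is in $X$ by
Lemma~\ref{lem-adm}\eqref{adm.b}. Hence $z\in X$ and $X=C(x,J,e)$.
\end{proof}

\section{Truncations of projective modules}\label{s4}

\subsection{Parabolic cosets}\label{s4.1}

The first lemma is a familiar property of Rouquier complexes. We include a
proof for completeness.

\begin{lemma}\label{lem-conj}
If $s,t\in S$ and $sa=at>a$, then $B_sE_a\cong E_aB_t$.
\end{lemma}

\begin{proof}
The space $\Hom(E_s,\one(-1)[1])$ is a quotient of $\Hom(\one,\one)=\Bbbk$.
It contains the connecting morphism of the first triangle in
\eqref{eq-tri}, which is non-zero since $B_s$ is indecomposable. So the
cone of any non-zero morphism $E_s\to\one(-1)[1]$ is $B_s[1]$. The same
holds for $t$. The auto-equivalence $M\mapsto E_aME_a^{-1}$ fixes
$\one(-1)$ and sends $E_t$ to $E_s$. Hence it sends $B_t$ to $B_s$.
\end{proof}

Let $\sS_J\subset\sS$ consist of the sums of objects $B_u(n)$ with
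$u\in W_J$. The next statement is the form of the results of \cite{GH,XZ}
that we need.

\begin{proposition}\label{prop-coset}
For $a,c\in W^J$ and $B\in\sS$, there is $B'\in\sS_J$ such that
$\Gamma_{aW_J}(BE_c)\cong E_aB'$.
\end{proposition}

\begin{proof}
The subcategory $\sS_J$ of $\sK$ is closed under summands and extensions,
since $\Hom(\sS,\sS[1])=0$. As $E_a$ is invertible, the same holds for
$E_a\sS_J\subset\sK_{aW_J}$. Let $\mathscr{G}$ be the class of all
$M\in\sK$ such that $\Gamma_{aW_J}M\in E_a\sS_J$ for every $a\in W^J$. It
is closed under grading shifts, summands and extensions, and it contains
$E_c$. So it suffices to show that $B_s\mathscr{G}\subset\mathscr{G}$ for
$s\in S$.

By Lemma~\ref{lem-trunc}\eqref{trunc.b}, we only need
$B_sE_aB'\in\mathscr{G}$ for $a\in W^J$ and $B'\in\sS_J$. If $sa\in W^J$,
this follows from \eqref{eq-wall}. Otherwise $sa=at$ with $t\in J$, and
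$B_sE_aB'\cong E_aB_tB'$ by Lemma~\ref{lem-conj}.
\end{proof}

\subsection{Verma flags}\label{s4.2}

For $J=\varnothing$ and $c=e$, Proposition~\ref{prop-coset} says that
$\Gamma_{\{x\}}B_y$ is a sum of grading shifts of $E_x$. In particular,
$h_{x,y}\in\mathbb{Z}_{\ge0}[v,v^{-1}]$.

\begin{lemma}\label{lem-top}
For $x\le y$, the highest term of $h_{x,y}$ is $v^{\ell(y)-\ell(x)}$, with
coefficient $1$.
\end{lemma}

\begin{proof}
This is classical for Kazhdan-Lusztig polynomials. In general, we use
induction on $n=\ell(y)$. Let $y=s_1\cdots s_n$ and
$\uH_{s_1}\cdots\uH_{s_n}=\sum_xg_xH_x$. For $x<xs$, right multiplication
by $\uH_s$ replaces the pair $(g_x,g_{xs})$ by
$(vg_x+g_{xs},\,g_x+v^{-1}g_{xs})$. It follows that $g_x$ has highest term
$v^{n-\ell(x)}$ for all $x\le y$. Also $h_{x,y}\le g_x$ coefficientwise.

The character $H_x\mapsto v^{-\ell(x)}$ commutes with the bar involution,
so $\sum_xv^{-\ell(x)}h_{x,y}$ is bar invariant. It contains $v^{-n}$, and
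hence $v^n$, which can only come from $x=e$. Thus $h_{e,y}$ accounts for the
highest term of $g_e$. If $B_z(-k)$, with $z<y$, is another summand of
$B_{s_1}\cdots B_{s_n}$, it contributes $v^{k+\ell(z)}$ to $g_e$ by
induction. So $k+\ell(z)<n$, and the contribution of this summand to any
$g_x$ has degree less than $n-\ell(x)$.
\end{proof}

Together with \eqref{eq-dim}, this gives
\begin{equation}\label{eq-supp}
\Delta_xe_y\ne0\iff x\le y,\qquad\text{and}\qquad\dim\Delta_xe_x=1.
\end{equation}

For convex $X$, put $P_y^X:=\Psi(\Gamma_XB_y)$. By Lemma~\ref{lem-trunc},
this is a graded module filtered by shifts of the $\Delta_x$ with $x\in X$,
with graded multiplicities $h_{x,y}$. So its class is $\uH_y|_X$. If $D$ is
a lower set, then $P_y^D$ is a submodule of $P_y$ with quotient
$P_y^{W\setminus D}$. In particular, $\Delta_y$ is a quotient of $P_y$.
By \eqref{eq-supp}, the module $P_y^D$ is the trace in $P_y$ of all $P_z$
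with $z\in D$. For lower sets $D'\subset D$, we have
\begin{equation}\label{eq-subq}
P_y^{D\setminus D'}\cong P_y^D/P_y^{D'}.
\end{equation}
If $y\in X$, then we have surjections $P_y\tto P_y^X\tto\Delta_y$. Their
kernels have Verma flags, with subquotients indexed by the elements $z<y$
outside $X$ and inside $X$, respectively.

\subsection{Truncation to a Bruhat cone}\label{s4.3}

\begin{lemma}\label{lem-step}
Suppose that $Y$ and $Ys$ are convex, where $s\in S$, and that $ys>y$ for
all $y\in Y$. Then $\Gamma_{Ys}M\cong\Gamma_Y(ME_s)E_s$ for all $M\in\sK$.
\end{lemma}

\begin{proof}
Let $z\notin Ys$. If $zs>z$, then $E_zE_s\cong E_{zs}$ and $zs\notin Y$. If
$zs<z$, then $E_zE_s\in\sK_{\{z,zs\}}$ and neither $z$ nor $zs$ is in $Y$.
In both cases, $\Gamma_Y(E_zE_s)=0$. By Lemma~\ref{lem-trunc}\eqref{trunc.a},
we have $\Gamma_Y(ME_s)\cong\Gamma_Y(NE_s)$, where $N=\Gamma_{Ys}M$.

Since $\Gamma_YN=0$, the triangles \eqref{eq-tri} give
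\[
\Gamma_Y(NE_s)\cong\Gamma_Y(NB_s)\cong\Gamma_Y(NF_s).
\]
As $E_{ys}F_s\cong E_y$ for $y\in Y$, the object $NF_s$ lies in $\sK_Y$. So
$\Gamma_Y(ME_s)\cong NF_s$, and we multiply by $E_s$.
\end{proof}

\begin{proposition}\label{prop-van}
If $X$ is a Bruhat cone, then $\Hom^\bullet(\Gamma_XB,E_x[i])=0$ for all
$B\in\sS$, $x\in X$ and $i\ne0$.
\end{proposition}

\begin{proof}
Write $X=C(a,J,b)$ with $b\in{}^JW$. Put $Y=C(a,J,e)$, and let $a_0$ be the
shortest element of $aW_J$. By Lemma~\ref{lem-cone}, we may apply
Lemma~\ref{lem-step} along a reduced expression of $b$. This gives
$\Gamma_XB\cong\Gamma_Y(BE_{b^{-1}})E_b$. Since $b^{-1}\in W^J$ and
$Y\subset a_0W_J$, Proposition~\ref{prop-coset} yields $B'\in\sS_J$ with
\begin{equation}\label{eq-formula}
\Gamma_XB\cong\Gamma_Y(E_{a_0}B')E_b.
\end{equation}
By Lemma~\ref{lem-cone}, we can write $x$ as a reduced product $a_0ub$ with
$u\in W_J$ and $a_0u\in Y$. No element of $a_0W_J\setminus Y$ lies above
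$a_0u$. Hence \eqref{eq-orth} and Lemma~\ref{lem-trunc}\eqref{trunc.a} give
the second of the isomorphisms
\begin{align*}
\Hom^\bullet(\Gamma_XB,E_x[i])
&\cong\Hom^\bullet(\Gamma_Y(E_{a_0}B'),E_{a_0u}[i])\\
&\cong\Hom^\bullet(E_{a_0}B',E_{a_0}E_u[i])
\cong\Hom^\bullet(B',E_u[i]).
\end{align*}
The last space vanishes for $i\neq 0$ by \eqref{eq-BE}.
\end{proof}

\subsection{Arbitrary convex sets}\label{s4.4}

\begin{proposition}\label{prop-one}
For a convex set $X$, the following are equivalent.
\begin{enumerate}[$($i$)$]
\item\label{one.1} $\Ext^1(P_y^X,\Delta_x)=0$ for all $y\in W$ and $x\in X$.
\item\label{one.2} Every $P_y^X$ is a finite direct sum of grading shifts of
modules $P_z^X$ with $z\in X$.
\item\label{one.3} Every $\uH_y|_X$ is a
$\mathbb{Z}_{\ge0}[v,v^{-1}]$-linear combination of the $\uH_z|_X$ with
$z\in X$.
\item\label{one.4} $X$ is admissible.
\item\label{one.5} For every $x\in X$, the set $X_{\ge x}=\{z\in X:z\ge x\}$
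is a Bruhat cone.
\end{enumerate}
Every Bruhat cone has these properties.
\end{proposition}

\begin{proof}
\eqref{one.1}$\Rightarrow$\eqref{one.2}. Let $\mathcal{F}$ be the class of
graded modules with a finite filtration by shifts of the $\Delta_x$,
$x\in X$. For $z\in X$, the kernel of $P_z^X\tto\Delta_z$ is in
$\mathcal{F}$. By \eqref{one.1}, we have $\Ext^1(P_y^X,\mathcal{F})=0$ for
all $y$. The horseshoe construction now presents each $N\in\mathcal{F}$ as
a quotient of a finite sum of shifts of the $P_z^X$, $z\in X$, with kernel
in $\mathcal{F}$. For $N=P_y^X$, this surjection splits. For $z\in X$, the
module $P_z^X$ has simple top and a local endomorphism algebra, so the
Krull-Schmidt theorem gives \eqref{one.2}.

\eqref{one.2}$\Rightarrow$\eqref{one.3}. Take classes in $\mathbf{H}$.

\eqref{one.3}$\Rightarrow$\eqref{one.4}. Write
$\uH_y|_X=\sum_{z\in X}c_z\,\uH_z|_X$, so that
$h_{x,y}=\sum_{z\in X}h_{x,z}c_z$ for $x\in X$. By positivity,
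$c_z\le h_{z,y}$ coefficientwise. Thus $c_z=0$ unless $z\le y$, and
$\deg c_z\le\ell(y)-\ell(z)$. Let $n_z\ge0$ be the coefficient of
$v^{\ell(y)-\ell(z)}$ in $c_z$. Lemma~\ref{lem-top} gives
\[
\sum_{z\in X\cap[x,y]}n_z=1\qquad\text{for all $x\in X$ with $x\le y$.}
\]
If $z$ is maximal in $X\cap[x,y]$, this equality with $z$ in place of $x$
shows that $n_z=1$. Hence $X\cap[x,y]$ has only one maximal element.

\eqref{one.4}$\Rightarrow$\eqref{one.5}. The set $X_{\ge x}$ is admissible,
so Proposition~\ref{prop-shape} applies.

\eqref{one.5}$\Rightarrow$\eqref{one.1}. By \eqref{eq-orth},
Lemma~\ref{lem-trunc}\eqref{trunc.a} and Proposition~\ref{prop-van}, we have
\[
\Hom^\bullet(\Gamma_XB_y,E_x[i])\cong
\Hom^\bullet(\Gamma_{X_{\ge x}}B_y,E_x[i])=0\qquad\text{for }i>0.
\]
So the complex of morphisms from $\Gamma_XB_y$ to $E_x$ is a bounded complex
of free $R$-modules which is exact in positive degrees. It remains exact in
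positive degrees after applying $\Bbbk\otimes_R-$. The resulting complex
computes $\Ext^*(P_y^X,\Delta_x)$, which proves \eqref{one.1}.

If $X$ is a Bruhat cone, the last argument applies with
Proposition~\ref{prop-van} used for $X$ itself.
\end{proof}

\section{Stratification}\label{s5}

\subsection{Stratified structures}\label{s5.1}

Let $\preceq$ be any pre-order on $W$. We write $x\prec z$ if $x\preceq z$
and $x\not\sim z$. The {\em standard module} $\Delta_x^\preceq$ is the
quotient of $P_x$ by the trace of all $P_z$ with $z\not\preceq x$. Following
\cite{CPS}, we call $\preceq$ {\em stratifying} if, for every $x$, the
kernel of $P_x\tto\Delta_x^\preceq$ has a finite filtration by modules
$\Delta_z^\preceq$ with $z\succ x$. The filtration is not assumed to be
graded.

Let $\preceq$ be stratifying, and let $U\subset W$ be such that $u\in U$ and
$z\succeq u$ imply $z\in U$. Call a module $N$ {\em $U$-null} if $Ne_u=0$
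for all $u\in U$. For $z\notin U$, the module $\Delta_z^\preceq$ is
$U$-null. For $z\in U$, the kernel of $P_z\tto\Delta_z^\preceq$ has no
non-zero maps to $U$-null modules. Therefore
\begin{equation}\label{eq-null}
\Ext^1(\Delta_z^\preceq,N)=0\qquad\text{for $z\in U$ and $U$-null $N$.}
\end{equation}
So any filtration by standard modules can be rearranged in such a way that
the subquotients indexed by $U$ form a submodule. This submodule is the
trace of the $P_u$ with $u\in U$.

\subsection{Compatibility with the Bruhat order}\label{s5.2}

The next lemma plays the role, for pre-orders, of the uniqueness theorems
in \cite{Co,MPW}. As in those papers, the duality is essential.

\begin{lemma}\label{lem-comp}
Every stratifying pre-order is compatible.
\end{lemma}

\begin{proof}
Fix $y\in W$ and put $U=\{z:z\succeq y\}$. Suppose that $[e,y]\setminus U$
is not empty, and let $w$ be a minimal element of it in the Bruhat order.
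Let $T\subset P_w$ be the trace of the $P_u$ with $u\in U$. It is a proper
submodule, it has a finite filtration by modules $\Delta_u^\preceq$ with
$u\in U$, and $P_w/T$ is $U$-null.

The kernel $K$ of $P_w\tto\Delta_w$ is generated by the spaces $Ke_z$ with
$z<w$. All such $z$ lie in $U$, so $K\subset T$. Put $Q=T/K$. This is a
proper submodule of $\Delta_w$, so $Qe_w=0$ by \eqref{eq-supp}. It is
non-zero, since $Qe_y=\Delta_we_y\ne0$.

Being finitely generated, $Q$ has a simple quotient $L$. This gives a
non-zero map
\[
T\tto Q\tto L\cong L^\star\hookrightarrow Q^\star.
\]
The kernel of $\Delta_w^\star\tto Q^\star$ is $U$-null. By \eqref{eq-null},
our map lifts to a non-zero map $T\to\Delta_w^\star$. The lift kills $K$,
because $\Delta_w^\star e_z=0$ for $z<w$. Its image is therefore a non-zero
submodule of $\Delta_w^\star$ annihilated by $e_w$. Dually, $\Delta_w$ has a
non-zero quotient annihilated by $e_w$. This is impossible, since
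$\Delta_we_w$ generates $\Delta_w$.
\end{proof}

\subsection{The result}\label{s5.3}

Recall that $\uH_x^\preceq=\uH_x|_X$, where $X$ is the class of $x$. By
unitriangularity, these elements form a basis of $\mathbf{H}$.

\begin{theorem}\label{thm-main}
For a pre-order $\preceq$ on $W$, the following are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{main.a} The pre-order is stratifying.
\item\label{main.b} It is compatible, and every $\uH_y$ is a
$\mathbb{Z}_{\ge0}[v,v^{-1}]$-linear combination of the $\uH_x^\preceq$.
\item\label{main.c} It is compatible, and $\{z\in[x,y]:z\sim x\}$ has a
greatest element for all $x\le y$.
\item\label{main.d} It is compatible, and for every $x\in W$ there are
$J\subset S$ and a reduced factorization $x=ab$ such that
$\{z\ge x:z\sim x\}=C(a,J,b)$.
\end{enumerate}
In this case, the standard filtrations of the $P_y$ can be chosen graded,
and $\Delta_x^\preceq$ has class $\uH_x^\preceq$.
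\end{theorem}

\begin{proof}
By Lemma~\ref{lem-comp}, we may assume that $\preceq$ is compatible.
Proposition~\ref{prop-one}, applied to each class, shows that
\eqref{main.b}, \eqref{main.c} and \eqref{main.d} are equivalent.

Let $X$ be the class of $x$. The kernel of $P_x\tto P_x^X$ is filtered by
Verma modules $\Delta_z$ with $z\succ x$. By \eqref{eq-supp}, we have
$P_x^Xe_z=0$ unless $z\preceq x$. These two facts give
\begin{equation}\label{eq-std}
\Delta_x^\preceq\cong P_x^X.
\end{equation}

Assume \eqref{main.d}. By Lemma~\ref{lem-trunc}\eqref{trunc.b}, the kernel
of $P_x\tto P_x^X$ has a finite graded filtration by the modules $P_x^Y$,
where $Y$ runs over the classes other than $X$ that meet $[e,x]$. All
elements of these classes are $\succ x$. By
Proposition~\ref{prop-one}\eqref{one.2} and \eqref{eq-std}, each $P_x^Y$ is
a sum of shifts of modules $\Delta_z^\preceq$ with $z\in Y$. This proves
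\eqref{main.a} and the last assertion.

Assume \eqref{main.a}, fix $x$ with class $X$, and put $U=\{z:z\succ x\}$.
Both $U$ and $U\cup X$ are lower sets for the Bruhat order. Rearrange a
standard filtration of $P_y$ as in Subsection~\ref{s5.1}, first for
$U\cup X$ and then for $U$. By \eqref{eq-subq}, the module $P_y^X$ is
filtered by modules $\Delta_z^\preceq$ with $z\in X$. For such $z$, the
kernel of $P_z\tto\Delta_z^\preceq$ has no non-zero maps to $U$-null
modules, and $\Delta_x$ is $U$-null by \eqref{eq-supp}. Hence
$\Ext^1(\Delta_z^\preceq,\Delta_x)=0$, and so $\Ext^1(P_y^X,\Delta_x)=0$.
Thus every class satisfies Proposition~\ref{prop-one}\eqref{one.1}, and
\eqref{main.d} follows.
\end{proof}

Every non-empty admissible set $X$ occurs as a class of a stratifying
pre-order. Indeed, by convexity, the smallest compatible pre-order which
makes all elements of $X$ equivalent has $X$ as a class, and its other
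classes are singletons.

\begin{example}
For $\mathfrak{sl}_3$, let $W=\{e,s,t,st,ts,w_0\}$. The Bruhat cones are the
six singletons, the eight covering pairs, $[s,w_0]$, $[t,w_0]$ and $W$. So
the ordered partition
\[
\{e\}\succ\{s,t,st\}\succ\{ts,w_0\}
\]
is stratifying, although its classes have different sizes. The standard
filtration of $P_{w_0}$ corresponds to
\[
\uH_{w_0}=(H_{w_0}+vH_{ts})+v(H_{st}+vH_s+vH_t)+v^3H_e.
\]
On the other hand, $X=\{e,s,t\}$ is not admissible, and
$\uH_{st}|_X=v\uH_s+v\uH_t-v^2\uH_e$.
\end{example}

\subsection{Consequences}\label{s5.4}

\begin{corollary}\label{cor-triple}
Let $a\in W^J$ and $b\in{}^JW$ be such that $ab$ is reduced. Then $X=aW_Jb$
is a Bruhat cone, and $\uH_{aub}|_X=H_a\uH_uH_b$ for $u\in W_J$. For every
$y\in W$, we have
\[
\uH_y|_X\in\sum_{u\in W_J}\mathbb{Z}_{\ge0}[v,v^{-1}]\,H_a\uH_uH_b.
\]
\end{corollary}

\begin{proof}
Since $C(a,J,e)=aW_J$, Lemma~\ref{lem-cone} shows that $X=C(a,J,b)$ and that
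all products $aub$ are reduced. By \eqref{eq-formula}, we have
$\Gamma_XB_y\cong E_aB'E_b$ with $B'\in\sS_J$. This proves the last claim.

Let $y=aub$. Then $P_y^X$ is indecomposable. For each $u'\in W_J$, the
object $\Psi(E_aB_{u'}E_b)$ is a non-zero module with a Verma flag. So $B'$
is indecomposable, and comparing the longest terms of the classes gives
$B'\cong B_u$.
\end{proof}

The pre-orders given by the cosets $aW_J$ and by the cosets $W_Jb$ are
compatible by (B2). They are therefore stratifying, with bases
$\{H_a\uH_u\}$ and $\{\uH_uH_b\}$. For $\cO_0$, these are the two
stratified structures of \cite{MS}.

\begin{corollary}\label{cor-refine}
Let $\preceq$ and $\preceq'$ be stratifying pre-orders.
\begin{enumerate}[$($a$)$]
\item\label{ref.a} Their intersection is stratifying.
\item\label{ref.b} If $\preceq$ is contained in $\preceq'$, then every
$\Delta_x^{\preceq'}$ has a graded filtration by shifts of modules
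$\Delta_z^\preceq$. In particular, $\uH_x^{\preceq'}$ expands positively in
the basis $\{\uH_z^\preceq\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ and $X'$ be the two classes of $x$. For $y\ge x$, put
$\pi(y)=\max(X\cap[x,y])$, and define $\pi'$ similarly. Applying $\pi$ and
$\pi'$ alternately to $y$ gives a decreasing sequence in $[x,y]$. Its final
value lies in $X\cap X'$ and is above every element of $X\cap X'\cap[x,y]$.
So Theorem~\ref{thm-main}\eqref{main.c} gives \eqref{ref.a}.

In \eqref{ref.b}, the module $P_x^{X'}$ is filtered by the $P_x^Y$, where $Y$
runs over the $\preceq$-classes in $X'$. Now apply
Proposition~\ref{prop-one}\eqref{one.2} and \eqref{eq-std}.
\end{proof}

\section{Double cosets}\label{s6}

\subsection{The result}\label{s6.1}

Let $I,J\subset S$. Each double coset $W_IwW_J$ contains a unique element
$d$ of ${}^IW\cap W^J$. Every element of the double coset is a reduced
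product $udu'$ with $u\in W_I$ and $u'\in W_J$, and the map $w\mapsto d$
preserves the Bruhat order. Pulling back the opposite Bruhat order along
this map gives a compatible pre-order $\preceq_{I,J}$ whose classes are the
double cosets. If $I$ or $J$ is empty or equal to $S$, it is stratifying by
the above.

\begin{theorem}\label{thm-double}
Let $W$ be irreducible, and let $I,J$ be non-empty proper subsets of $S$.
Then $\preceq_{I,J}$ is stratifying if and only if $W$ is of finite type $A$
and, for one of the two linear numberings of its diagram,
$I=\{s_1,\dots,s_i\}$ and $J=\{s_1,\dots,s_j\}$.
\end{theorem}

\subsection{An obstruction}\label{s6.2}

\begin{lemma}\label{lem-obs}
Let $m=rds$ be a reduced product with $r\in I$ and $s\in J$. Suppose that
$s$ is the only right descent of $m$, that $ds\in{}^IW$ and that
$rd\in W^J$. Then $X=W_IdW_J$ is not admissible.
\end{lemma}

\begin{proof}
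Note that $d\in{}^IW\cap W^J$. Starting from $ds$ and applying operations
$*\,t$ until we get above $m$, we find $y\ge ds$ and $t\in S$ with
$m\not\le y$ and $m\le y*t$. Then $m\circ t\le y$, so $t=s$ and $rd\le y$.

If $X$ is admissible, then $z=\pi(y)$ lies above $rd$ and $ds$. Write $z$ as
a reduced product $udu'$ as above. By the subword property, $rd$ is a
reduced product $u_1d_1u_1'$ with $u_1\le u$, $d_1\le d$ and $u_1'\le u'$.
As $d_1\in X$, we have $d_1=d$. As $rd\in W^J$, we have $u_1'=e$. So
$r\le u$, and similarly $s\le u'$. Hence $m\le z\le y$, a contradiction.
\end{proof}

We shall also use the following words. Let $k_1$ be a vertex of a connected
Coxeter graph, and suppose that the graph is not of type $A$ with end $k_1$.
Walking from $k_1$, we find a path $k_1,\dots,k_p$ with two properties:
\begin{itemize}
\item each $k_l$ with $l<p$ is joined only to its neighbours on the path, by
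edges with label $3$;
\item $k_p$ has either two further neighbours $f,f'$, or one further
neighbour $f$ joined to it by an edge with label at least $4$.
\end{itemize}
Put $g=ff'$ or $g=f$, respectively. For $l,l'\le p$, the word
\begin{equation}\label{eq-word}
w(l,l'):=k_lk_{l+1}\cdots k_p\,g\,k_p\cdots k_{l'+1}k_{l'}
\end{equation}
admits no braid moves, except possibly the exchange of $f$ and $f'$. By
Tits' theorem \cite[Theorem~3.3.1]{BB}, it is reduced and, up to this
exchange, it is the only reduced expression of its product.

\subsection{Proof of necessity}\label{s6.3}

Assume that all double cosets are admissible. By
Proposition~\ref{prop-shape}, they are Bruhat cones.

{\em Step 1: we may assume that $J\subset I$ and that $I$ is connected.}
If $I\cup J$ is disconnected, choose $r\in I$ and $s\in J$ in different
components and at minimal distance in the Coxeter graph. A shortest path
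$r,t_1,\dots,t_k,s$ has $k\ge1$, $t_1\notin I$ and $t_k\notin J$. Its
product has a unique reduced expression and contradicts
Lemma~\ref{lem-obs}. So $I\cup J$ is connected.

The Bruhat cone $W_IW_J$ has least element $e$, so it is a parabolic
subgroup, namely $W_{I\cup J}$. If neither of $I,J$ contains the other, the
product along a shortest path in $I\cup J$ from $J\setminus I$ to
$I\setminus J$ is a non-trivial element of $W_{I\cup J}\cap{}^IW\cap W^J$.
This is impossible. Since admissibility is invariant under
$w\mapsto w^{-1}$, we may assume $J\subset I$.

{\em Step 2: if $t\notin I$ is adjacent to $I$, then $K=I\cup\{t\}$ is a
diagram $s_1,\dots,s_i,t$ of type $A$, and $J=\{s_1,\dots,s_j\}$.}
Let $t,r_1,\dots,r_k,s$, with $k\ge 0$, be a shortest path in $K$ from $t$
to $J$. Then $d=tr_1\cdots r_k$ is the least element of $X=W_IdW_J$. Write
$X=C(a,K',b)$. Then $d=ab$, so $a,b\in W_K$. Both $a^{-1}W_Ia$ and
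$bsb^{-1}$ lie in $W_{K'}$.

Consider the geometric representation, with simple roots $\alpha_r$, and let
$V_K$ be the span of the $\alpha_r$ with $r\in K$. The roots
$a^{-1}\alpha_r$, for $r\in I$, and $b\alpha_s=a^{-1}d\alpha_s$ lie in
$V_{K'}$. Since $d\alpha_s$ has a non-zero coefficient at $\alpha_t$, they
span $a^{-1}V_K=V_K$. Therefore $K\subset K'$ and
\begin{equation}\label{eq-full}
X\supset\{z\in W_K:z\ge d\}.
\end{equation}
So every element of $W_K$ lies below an element of $X$, and hence has a
reduced expression containing $t$ at most once. This excludes the word
$w(1,1)$ of \eqref{eq-word} for the graph $K$ and $k_1=t$. Thus $K$ is of
type $A$ with end $t=s_{i+1}$.

Identify $W_K$ with the symmetric group $S_{i+2}$, so that $W_I$ is the
stabilizer of $i+2$. Let $j$ be maximal with $s_j\in J$. Then
$d=s_{i+1}\cdots s_{j+1}$, and for $z\in X$ the point $z^{-1}(i+2)$ lies in
the $W_J$-orbit of $j+1$. By \eqref{eq-full}, the longest element of $W_K$
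belongs to $X$. So this orbit contains $1$, and $J=\{s_1,\dots,s_j\}$.

Since $I\ne S$, such a $t$ exists. We fix it, together with the numbering.

{\em Step 3: none of $s_1,\dots,s_{i-1}$ has a neighbour $t'\notin I$.}
Otherwise $i\ge2$, and Step~2 for $t'$ shows that $t'$ is joined in $I$ only
to $s_1$, and that $J=I$. The element $y=ts_i\cdots s_1t'$ is the least
element of its double coset, so it is not in $X=W_Itt'W_I$. Deleting any
$s_l$ from $y$ gives
\[
s_{l-1}\cdots s_1\,tt'\,s_i\cdots s_{l+1}\in X.
\]
So $y$ covers at least two elements of $X$, contrary to admissibility.

{\em Step 4.} Suppose that the Coxeter graph of $W$ is not of type $A$ with
end $s_1$. Form the path of Subsection~\ref{s6.2} with $k_1=s_1$. By Steps 2
and 3, we have $p\ge i$ and $k_l=s_l$ for $l\le i$. Then $m=w(i,j)$
satisfies the hypotheses of Lemma~\ref{lem-obs} with $r=s_i$ and $s=s_j$.
This contradiction proves necessity.

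\subsection{Proof of sufficiency}\label{s6.4}

Let $W=S_N$, $W_I=S_p$ and $W_J=S_q$. By Proposition~\ref{prop-one} and
Theorem~\ref{thm-main}, it suffices to show that each double coset $X$, with
least element $d$, is a Bruhat cone. Put
\[
Z_1=d^{-1}\{1,\dots,p\},\qquad Z_2=\{1,\dots,q\},\qquad Z=Z_1\cup Z_2,
\qquad n=|Z|.
\]
Then $X=d\,\Sym(Z_1)\Sym(Z_2)$.

Let $b$ be the permutation which maps $Z$ onto $\{1,\dots,n\}$ and is
increasing on $Z$ and on its complement. An inversion of $b$ is a pair
$l<l'$ with $l\notin Z$ and $l'\in Z$. Then $l'>l>q$, so $l'\in Z_1$ and
$d(l')\le p<d(l)$. Thus every inversion of $b$ is an inversion of $d$, and
there is a reduced factorization $d=ab$. We have
$aS_nb=d\,\Sym(Z)\supset X$.

Conversely, let $z=d\sigma\ge d$ with $\sigma\in\Sym(Z)$. The function
$z\mapsto|\{l\le q:z(l)\le p\}|$ is weakly decreasing in the Bruhat order,
see \cite[Theorem~2.1.5]{BB}. So $|\sigma(Z_2)\cap Z_1|\le|Z_2\cap Z_1|$.
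Since $Z=Z_1\cup Z_2$, equality holds and
$\sigma(Z_2)\supset Z\setminus Z_1$. Hence $\sigma(Z_2)=\tau(Z_2)$ for some
$\tau\in\Sym(Z_1)$. As $Z\setminus Z_2\subset Z_1$, we obtain
\[
\sigma\in\tau\,\Sym(Z\setminus Z_2)\Sym(Z_2)\subset\Sym(Z_1)\Sym(Z_2).
\]
So $z\in X$, and $X=C(a,\{s_1,\dots,s_{n-1}\},b)$. This completes the proof
of Theorem~\ref{thm-double}.

\begin{thebibliography}{MPW}

\bibitem[Ab]{Ab} N.~Abe. A bimodule description of the Hecke category.
Compos. Math. {\bf 157} (2021).

\bibitem[ARV]{ARV} P.~Achar, S.~Riche, C.~Vay. Mixed perverse sheaves on flag
varieties for Coxeter groups. Canad. J. Math. {\bf 72} (2020);
arXiv:1802.07651.

\bibitem[BMS]{BMS} A.~Bhattacharya, A.~Mishra, S.~Srivastava. On
factorization of matrix of Kazhdan-Lusztig polynomials. arXiv:2602.19508.

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti. Combinatorics of Coxeter groups.
Grad. Texts in Math. {\bf 231}, Springer, 2005.

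\bibitem[Br]{Br} T.~Braden. Hyperbolic localization of intersection
cohomology. Transform. Groups {\bf 8} (2003).

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott. Stratifying endomorphism
algebras. Mem. Amer. Math. Soc. {\bf 124} (1996).

\bibitem[Co]{Co} K.~Coulembier. The classification of blocks in BGG category
$\cO$. Math. Z. {\bf 295} (2020); arXiv:1903.02717.

\bibitem[EW1]{EW1} B.~Elias, G.~Williamson. The Hodge theory of Soergel
bimodules. Ann. of Math. {\bf 180} (2014).

\bibitem[EW2]{EW2} B.~Elias, G.~Williamson. Soergel calculus. Represent.
Theory {\bf 20} (2016).

\bibitem[Fi]{Fi} P.~Fiebig. Sheaves on moment graphs and a category of Verma
flags. Adv. Math. {\bf 217} (2008).

\bibitem[GXZ]{GXZ} K.~Gan, X.~Xie, Q.~Zhou. Relative Rouquier linearity and
inverse hybrid Kazhdan-Lusztig positivity. arXiv:2611.00882.

\bibitem[Go]{Go} T.~Gobet. Twisted filtrations of Soergel bimodules and
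linear Mikado braids. J. Algebra {\bf 484} (2017).

\bibitem[GH]{GH} I.~Grojnowski, M.~Haiman. Affine Hecke algebras and
positivity of LLT and Macdonald polynomials. Preprint, 2007.

\bibitem[JP]{JP} L.~T.~Jensen, L.~Patimo. On the induction of $p$-cells.
arXiv:1911.08969.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig. Representations of Coxeter groups
and Hecke algebras. Invent. Math. {\bf 53} (1979).

\bibitem[LW]{LW} N.~Libedinsky, G.~Williamson. Standard objects in $2$-braid
groups. Proc. Lond. Math. Soc. {\bf 109} (2014).

\bibitem[Ma]{Ma} M.~Marietti. Bruhat intervals and parabolic cosets in
arbitrary Coxeter groups. arXiv:2205.07733.

\bibitem[MPW]{MPW} V.~Mazorchuk, E.~Persson Westin. Essential orders on
stratified algebras with duality and $\mathcal{S}$-subcategories in $\cO$.
arXiv:2011.11492.

\bibitem[MS]{MS} V.~Mazorchuk, S.~Srivastava. Hybrid Kazhdan-Lusztig basis
and parabolic induction. arXiv:2609.10152.

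\bibitem[OR]{OR} S.~Oh, E.~Richmond. The parabolic coset structure of Bruhat
intervals in Coxeter groups. arXiv:2204.11959.

\bibitem[Ro]{Ro} R.~Rouquier. Categorification of $\mathfrak{sl}_2$ and braid
groups. Contemp. Math. {\bf 406} (2006).

\bibitem[Sa]{Sa} C.~Sandvik. Relative Serre duality for Coxeter groups.
arXiv:2604.06084.

\bibitem[So1]{So1} W.~Soergel. Kategorie $\cO$, perverse Garben und Moduln
\"uber den Koinvarianten zur Weylgruppe. J. Amer. Math. Soc. {\bf 3} (1990).

\bibitem[So2]{So2} W.~Soergel. The combinatorics of Harish-Chandra bimodules.
J. Reine Angew. Math. {\bf 429} (1992).

\bibitem[So3]{So3} W.~Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen. J. Inst. Math. Jussieu {\bf 6} (2007).

\bibitem[TW]{TW} E.~Tsukerman, L.~Williams. Bruhat interval polytopes.
Adv. Math. {\bf 285} (2015).

\bibitem[Wi]{Wi} G.~Williamson. Modular representations and reflection
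subgroups. arXiv:2001.04569.

\bibitem[XZ]{XZ} X.~Xie, Q.~Zhou. Parabolic filtrations of Soergel bimodules.
arXiv:2610.33490.

\end{thebibliography}

\end{document}
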